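\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\colim}{colim}
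\DeclareMathOperator{\id}{id}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Prst}{\mathsf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\SET}[2]{\{\,#1\mid#2\,\}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Convexity via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Zou: in a locally cohomologically stratified tt-$\infty$-category with noetherian Balmer spectrum, a localizing ideal is dualizable exactly when its support is convex, and it is then compactly generated. Convexity is obtained by applying Nakayama's lemma to the images of certain morphisms in cohomology. All we need to know about dualizable categories is that they are the retracts of the compactly generated ones.
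\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a commutative noetherian ring $A$, subcategories of the derived category $\Der(A)$ can be read off from $\Spec(A)$. By the work of Hopkins and Neeman \cite{Hop87,Nee92}, the localizing ideals are parametrized by arbitrary subsets, and those generated by perfect complexes by the specialization closed subsets. Efimov \cite[Theorem~6.10]{Efi24} found a class between the two. A localizing ideal of $\Der(A)$ is dualizable for the Lurie tensor product precisely when its subset is \emph{convex}, which means that it contains every prime lying between two of its members.

Tensor triangular geometry replaces $\Der(A)$ by a rigidly-compactly generated tt-$\infty$-category $\cat C$, and $\Spec(A)$ by the Balmer spectrum $\Spc(\cat C^c)$ of \cite{Bal05}. The analogue of Neeman's classification is known as stratification \cite{BIK11,BHS23}. Zou carried Efimov's theorem over to this setting, under a hypothesis which we recall in Definition~\ref{def:strat}:

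\begin{Thm}[{Zou \cite[Theorem~4.9]{Zou25}}]
Suppose that the rigidly-compactly generated tt-$\infty$-category $\cat C$ is locally cohomologically stratified and has noetherian spectrum. Taking supports is then a bijection
\[
\{\text{dualizable localizing ideals of }\cat C\}\xrightarrow{\ \sim\ }\{\text{convex subsets of }\Spc(\cat C^c)\},
\]
and every ideal on the left is a compactly generated $\infty$-category.
\end{Thm}

\noindent This note gives a simpler proof; see Theorem~\ref{thm:main}.

The difficult half is that a dualizable ideal $\cat L$ has convex support. Both Efimov and Zou argue with a compact \emph{object}, and a dualizable category need not have any nonzero ones. To produce one, Zou cuts $\cat L$ down by two relative tensor products, checks that dualizability survives, and lifts an object from a Verdier quotient by Efimov's Neeman--Thomason theorem for dualizable categories. The support of the lift is then computed with the theory of Benson--Iyengar--Krause.

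We use \emph{morphisms} instead, and none of these steps is needed. A retract of a compactly generated category has an evident supply of morphisms with a compactness property (Lemma~\ref{lem:small}). After localizing at a point of $\Supp(\cat L)$, such morphisms have finitely generated image in cohomology (Lemma~\ref{lem:fg}); here we adapt a finiteness argument of Zou. Consequently, Nakayama's lemma holds for $\cat L$ as a whole: if an element of a prime $\frakp$ acts invertibly on the $\frakp$-local cohomology of \emph{every} object of $\cat L$, then all this cohomology vanishes. Running through the generators of $\frakp$ yields convexity. Remark~\ref{rem:compare} says in more detail what we take from the earlier proofs.

\section{Dualizable categories}
We follow the conventions of \cite{Lur17}. Throughout, $\Hom$ denotes morphisms in the homotopy category, and $\Hom^*(x,y)\coloneqq\bigoplus_{n\in\bbZ}\Hom(x,\Sigma^ny)$.

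\begin{Rec}\label{rec:dualizable}
Presentable stable $\infty$-categories and colimit-preserving functors form a symmetric monoidal $\infty$-category $\Prst$ under the Lurie tensor product. By \cite[Proposition~D.7.3.1]{Lur18}, an object of $\Prst$ is dualizable if and only if it is a retract in $\Prst$ of a compactly generated category. In particular, dualizability passes to retracts.
\end{Rec}

\begin{Def}
We call a morphism $u\colon s\to t$ in $\cat L\in\Prst$ \emph{small} if, for every morphism $h\colon t\to\coprod_{n\in\bbN}z_n$ with all $z_n\in\cat L$, the composite $hu$ factors through a finite subcoproduct.
\end{Def}

\begin{Rem}
This is a weak form of the usual notion of compact morphism \cite{Efi24,KNP24}, for which the following is well known.
\end{Rem}

\begin{Lem}\label{lem:small}
If $\cat L$ is dualizable, then every $t\in\cat L$ is a filtered colimit $\colim_i s_i$ in which all the morphisms $s_i\to t$ are small.
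\end{Lem}

\begin{proof}
Choose colimit-preserving functors $j\colon\cat L\to\cat M$ and $r\colon\cat M\to\cat L$ with $rj\simeq\id$ and $\cat M$ compactly generated. Write $j(t)$ as a filtered colimit of compact objects $x_i$, so that $t\simeq\colim_i r(x_i)$. Given $h\colon t\to\coprod_n z_n$, the composite $x_i\to j(t)\to\coprod_n j(z_n)$ factors through a finite subcoproduct. Now apply $r$.
\end{proof}

\section{Support and stratification}
Here we collect the basic properties of support and explain the hypothesis of the theorem.

\begin{Hyp}
From now on, $\cat C$ is a rigidly-compactly generated tt-$\infty$-category: a commutative algebra in $\Prst$ which is compactly generated and whose compact objects are exactly those admitting a tensor dual. We assume that $X\coloneqq\Spc(\cat C^c)$ is noetherian. A localizing ideal is called dualizable if it is a dualizable object of $\Prst$.
\end{Hyp}

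\begin{Not}
We write $\cat P\le\cat Q$ if $\cat Q\in\overline{\{\cat P\}}$, and set $\gen(\cat Q)\coloneqq\SET{\cat P\in X}{\cat P\le\cat Q}$. The dual of $c\in\cat C^c$ is denoted by $c^\vee$.
\end{Not}

\begin{Rec}\label{rec:support}
The following facts can be found in \cite{BF11} and \cite[Sections~1--3]{BHS23}.
\begin{enumerate}
\item Each specialization closed $Y\subseteq X$ has a cofiber sequence $e_Y\to\unit\to f_Y$. The functor $f_Y\otimes-$ is the localization onto the objects $t$ such that $\Hom^*(c,t)=0$ for all $c\in\cat C^c$ with $\supp(c)\subseteq Y$.
\item Put $g_{\cat P}\coloneqq e_{\overline{\{\cat P\}}}\otimes f_{X\setminus\gen(\cat P)}$ and $\Supp(t)\coloneqq\SET{\cat P\in X}{g_{\cat P}\otimes t\ne0}$. For $t\in\cat C$ and $c\in\cat C^c$ one has
\begin{align*}
\Supp(g_{\cat P})&=\{\cat P\}, & \Supp(e_Y\otimes t)&=\Supp(t)\cap Y,\\
\Supp(c\otimes t)&=\supp(c)\cap\Supp(t), & \Supp(f_Y\otimes t)&=\Supp(t)\setminus Y.
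\end{align*}
\item Every $t$ lies in the localizing ideal generated by the objects $g_{\cat P}\otimes t$. In particular, $\Supp(t)=\emptyset$ forces $t=0$. This is the local-to-global principle \cite[Theorem~B]{BHS23}.
\item The \emph{local category} at $\cat P$ is the localization $\cat C_{\cat P}\coloneqq f\otimes\cat C$, where $f=f_{X\setminus\gen(\cat P)}$. It is rigidly-compactly generated with unit $f$, and its spectrum is the subspace $\gen(\cat P)$. The idempotent attached to $\cat Q\in\gen(\cat P)$ is again $g_{\cat Q}$, so supports in $\cat C_{\cat P}$ agree with supports in $\cat C$.
\end{enumerate}
\end{Rec}

\begin{Not}\label{not:ideals}
For $S\subseteq X$, the objects with support inside $S$ form a localizing ideal $\cat C_S$. For a localizing ideal $\cat L$, let $\Supp(\cat L)$ be the union of the supports of its objects. With $f$ as in (d), put
\[
\cat L_{\cat P}\coloneqq f\otimes\cat L=\cat L\cap\cat C_{\cat P}.
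\]
This is a localizing ideal of $\cat C_{\cat P}$ with support $\Supp(\cat L)\cap\gen(\cat P)$.
\end{Not}

\begin{Not}
Let $H(t)\coloneqq\Hom^*(\unit,t)$, a module over the graded-commutative ring $R\coloneqq H(\unit)$. Modules, ideals, elements, localizations and $\Spec(R)$ are understood in the graded sense, and $\Hom_R$ denotes maps of degree zero. Balmer's comparison map $\rho\colon X\to\Spec(R)$ satisfies $\supp(\cone(a))=\rho^{-1}(V(a))$ for $a\in R$; see \cite[Theorem~5.3]{Bal10}. For $\frakp\in\Spec(R)$, the long exact sequence of the cone gives
\begin{equation}\label{eq:cone}
H(\cone(a)\otimes t)_\frakp=0\iff a\text{ acts bijectively on }H(t)_\frakp.
\end{equation}
\end{Not}

\begin{Def}\label{def:strat}
The category $\cat C$ is
\begin{enumerate}
\item \emph{stratified} if $\cat L=\cat C_{\Supp(\cat L)}$ for each localizing ideal $\cat L$. Since $\Supp(\cat C_S)=S$, this says that $\Supp$ is a bijection from localizing ideals to subsets of $X$;
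\item \emph{cohomologically stratified} if it is stratified, $\rho$ is a homeomorphism, $R$ is noetherian, and the $R$-module $\Hom^*(c,d)$ is finitely generated for all $c,d\in\cat C^c$. We then identify $X$ with $\Spec(R)$;
\item \emph{locally cohomologically stratified} if every $\cat C_{\cat P}$ is cohomologically stratified.
\end{enumerate}
\end{Def}

\begin{Lem}[{cf.~\cite[Theorem~E]{BHS23}}]\label{lem:stratified}
If every $\cat C_{\cat P}$ is stratified, then so is $\cat C$.
\end{Lem}

\begin{proof}
Let $\cat L$ be a localizing ideal with support $S$. For $\cat P\in S$, stratification of $\cat C_{\cat P}$ gives $g_{\cat P}\in\cat L_{\cat P}\subseteq\cat L$. Hence $\cat C_S\subseteq\cat L$ by the local-to-global principle. The other inclusion is clear.
\end{proof}

\begin{Lem}\label{lem:vanishing}
Suppose that $\cat C$ is cohomologically stratified. For $t\in\cat C$ and $\frakp\in\Spec(R)$,
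\[
\Supp(t)\cap\gen(\frakp)=\emptyset\iff H(c\otimes t)_\frakp=0\text{ for all }c\in\cat C^c.
\]
\end{Lem}

\begin{proof}
The objects satisfying the condition on the right form a localizing subcategory closed under tensoring with $\cat C^c$. This is a localizing ideal, so it equals $\cat C_W$ for some $W$. We must show that $\frakq\in W$ if and only if $\frakq\not\subseteq\frakp$.

If there is an $a\in\frakq\setminus\frakp$, then $\cone(a)\in\cat C_W$ by \eqref{eq:cone}, so $\frakq\in V(a)\subseteq W$. If $\frakq\subseteq\frakp$, then every $a\notin\frakp$ has $\cone(a)\otimes g_\frakq=0$ and thus acts invertibly on $g_\frakq$. Hence $H(c\otimes g_\frakq)_\frakp\cong\Hom^*(c^\vee,g_\frakq)$, which is nonzero for some $c\in\cat C^c$. So $g_\frakq\notin\cat C_W$, that is, $\frakq\notin W$.
\end{proof}

\section{Convexity and Nakayama's lemma}
We dispose of the easy implication first and then turn to the converse.

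\begin{Def}
A subset $S\subseteq X$ is \emph{convex} if it contains every $\cat Q$ such that $\cat P'\le\cat Q\le\cat P$ for some $\cat P',\cat P\in S$.
\end{Def}

\begin{Prop}\label{prop:convex}
If $S$ is convex, then the $\infty$-category $\cat C_S$ is compactly generated.
\end{Prop}

\begin{proof}
Let $Y$ be the specialization closure of $S$. By convexity, $Z\coloneqq Y\setminus S$ is specialization closed too. Consider the objects $f_Z\otimes c\in\cat C_S$, where $c\in\cat C^c$ and $\supp(c)\subseteq Y$. Any $t\in\cat C_S$ has $e_Z\otimes t=0$, so $t\simeq f_Z\otimes t$ and
\[
\Hom^*(f_Z\otimes c,t)\cong\Hom^*(c,t).
\]
Thus the $f_Z\otimes c$ are compact in $\cat C_S$. They also generate: if all these groups vanish, then $t\simeq f_Y\otimes t$ has support in $S\setminus Y=\emptyset$, so $t=0$.
\end{proof}

\begin{Thm}\label{thm:main}
Suppose that $\cat C$ is locally cohomologically stratified, with $\Spc(\cat C^c)$ noetherian. Then $\cat L\mapsto\Supp(\cat L)$ and $S\mapsto\cat C_S$ are inverse inclusion-preserving bijections between the dualizable localizing ideals of $\cat C$ and the convex subsets of $\Spc(\cat C^c)$. Every dualizable localizing ideal is a compactly generated $\infty$-category.
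\end{Thm}

\begin{Hyp}\label{hyp:local}
In the next two statements, $\cat C$ is cohomologically stratified, the ring $R$ is local with maximal ideal $\frakm$, and $\cat L$ is a localizing ideal with $\frakm\in\Supp(\cat L)$.
\end{Hyp}

\begin{Lem}\label{lem:fg}
Let $F\coloneqq H(c\otimes-)$ for some $c\in\cat C^c$. If $u\colon s\to t$ is a small morphism in $\cat L$, then the image $M$ of $F(u)$ is a finitely generated $R$-module.
\end{Lem}

\begin{proof}
Let $I$ be the direct sum of all shifts of the injective hull of $R/\frakm$. As $R$ is noetherian, $I$ and the countable direct sum $I^{(\bbN)}$ are injective, and each element of $I$ is killed by a power of $\frakm$; see \cite[Section~2]{BIK08} for injectives in the graded setting. Every nonzero module has a nonzero map to $I$, since a nonzero cyclic submodule maps onto a shift of $R/\frakm$.

The functor $F$ is homological, preserves coproducts, and takes compact objects to finitely generated modules. Brown representability \cite[Theorem~3.1]{Nee96} provides $J\in\cat C$ and $\varepsilon\colon F(J)\to I$ such that
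\begin{equation}\label{eq:brown}
\Hom(x,J)\to\Hom_R(F(x),I),\qquad h\mapsto\varepsilon\circ F(h),
\end{equation}
is bijective for all $x\in\cat C$. For compact $d$ we get $H(d\otimes J)\cong\Hom_R^*(F(d^\vee),I)$, and by naturality this respects the action of $R$ up to sign. Since $F(d^\vee)$ is finitely generated, each element of this module is killed by a power of $\frakm$. So $H(d\otimes J)_\frakp=0$ for all $\frakp\ne\frakm$. Lemma~\ref{lem:vanishing} gives $\Supp(J)\subseteq\{\frakm\}$, whence $J\in\cat L$.

Next, the natural map
\begin{equation}\label{eq:sum}
\Hom(x,J^{(\bbN)})\to\Hom_R(F(x),I^{(\bbN)}),\qquad h\mapsto\varepsilon^{(\bbN)}\circ F(h),
\end{equation}
is bijective for compact $x$: as $F(x)$ is finitely generated, it is a direct sum of copies of \eqref{eq:brown}. Both sides are cohomological in $x$ and turn coproducts into products, so \eqref{eq:sum} is bijective for all $x$.

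Suppose that $M$ is not finitely generated. It then contains a chain of submodules $N_0\subsetneq N_1\subsetneq\cdots$, with union $N$, say. Choose nonzero maps $\varphi_n\colon N\to I$ with $\varphi_n(N_n)=0$. Each element of $N$ is killed by almost all of them, so they define a map $N\to I^{(\bbN)}$, which extends to $\varphi\colon F(t)\to I^{(\bbN)}$. By \eqref{eq:sum}, $\varphi=\varepsilon^{(\bbN)}\circ F(h)$ for some $h\colon t\to J^{(\bbN)}$. Since $J\in\cat L$ and $u$ is small, $hu$ factors through a finite subcoproduct. Thus almost all components of $\varphi$ vanish on $M\supseteq N$, although every $\varphi_n$ is nonzero. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:nakayama}
If $\cat L$ is dualizable, then $\Supp(\cat L)$ is specialization closed.
\end{Prop}

\begin{proof}
Let $\frakp=(a_1,\dots,a_n)$ be a prime outside $\Supp(\cat L)$. We must show that $\Supp(\cat L)\cap\gen(\frakp)=\emptyset$. Put $c_0\coloneqq\unit$ and $c_k\coloneqq\cone(a_k)\otimes c_{k-1}$. We prove by descending induction on $k$ that
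\begin{equation}\label{eq:induction}
H(c_k\otimes t)_\frakp=0\quad\text{for all }t\in\cat L.
\end{equation}
For $k=n$ this follows from Lemma~\ref{lem:vanishing}, because $\Supp(c_n\otimes t)=V(\frakp)\cap\Supp(t)$ does not meet $\gen(\frakp)$.

Assume \eqref{eq:induction} for some $k\ge1$ and put $F\coloneqq H(c_{k-1}\otimes-)$. Let $u\colon s\to t$ be small in $\cat L$ and let $M$ be the image of $F(u)$. By \eqref{eq:cone} and the inductive hypothesis for $s$, the element $a_k\in\frakp$ acts bijectively on $F(s)_\frakp$. The quotient $M_\frakp$ of this module therefore satisfies $M_\frakp=a_kM_\frakp$. It is finitely generated over $R_\frakp$ by Lemma~\ref{lem:fg}, so $M_\frakp=0$ by Nakayama's lemma. Since $F$ preserves filtered colimits, Lemma~\ref{lem:small} shows that $F(t)$ is a union of such images $M$ for every $t\in\cat L$. Hence $F(t)_\frakp=0$, which completes the induction.

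Finally, let $t\in\cat L$. The case $k=0$, applied to $c\otimes t\in\cat L$, gives $H(c\otimes t)_\frakp=0$ for all $c\in\cat C^c$. By Lemma~\ref{lem:vanishing}, $\Supp(t)$ does not meet $\gen(\frakp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:stratified}, the two assignments are inverse bijections between all localizing ideals and all subsets, and they evidently preserve inclusions. If $S$ is convex, then $\cat C_S$ is compactly generated by Proposition~\ref{prop:convex}, and hence dualizable.

Conversely, let $\cat L$ be dualizable with support $S$, and let $\cat P'\le\cat Q\le\cat P$ with $\cat P',\cat P\in S$. The localization $f\otimes-\colon\cat L\to\cat L_{\cat P}$ of Notation~\ref{not:ideals} and the inclusion $\cat L_{\cat P}\subseteq\cat L$ both preserve colimits. They exhibit $\cat L_{\cat P}$ as a retract of $\cat L$ in $\Prst$, so $\cat L_{\cat P}$ is dualizable. The category $\cat C_{\cat P}$ is cohomologically stratified, and its spectrum has the unique closed point $\cat P$, which lies in $\Supp(\cat L_{\cat P})$. Thus $\cat L_{\cat P}\subseteq\cat C_{\cat P}$ satisfies Hypothesis~\ref{hyp:local}. By Proposition~\ref{prop:nakayama}, the set $\Supp(\cat L_{\cat P})=S\cap\gen(\cat P)$ is specialization closed in $\gen(\cat P)$. It contains $\cat P'$, so it contains $\cat Q$.
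\end{proof}

\begin{Rem}\label{rem:compare}
Proposition~\ref{prop:convex} is the argument of \cite[Theorem~6.10]{Efi24} and \cite[Proposition~4.7]{Zou25} with the generators written out, and both papers also localize at a point of the support. Lemma~\ref{lem:fg} is a version for morphisms of \cite[Lemmas~4.12 and~4.18]{Zou25}, which in turn were modelled on a lemma of Efimov. The idea of testing against sums of injective hulls is taken from there. Objects such as $J$ go back at least to \cite{BK02}, and the chain argument is classical in module theory; compare \cite{Ren69}.

Our contribution is to apply this test to small morphisms and to conclude by the induction of Proposition~\ref{prop:nakayama}. This removes the following ingredients of \cite{Zou25}:
\begin{enumerate}
\item the Neeman--Thomason theorem for dualizable categories, and the construction of a compact object which rests on it (Theorem~3.14 and Lemma~4.21 there);
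\item relative tensor products of categories, along with the results on locally rigid categories and on colimits of dualizable categories used to control them (Lemmas~2.12 and~2.13 there);
\item the Benson--Iyengar--Krause support and its comparison with the tensor triangular support (Lemma~4.18 and Corollary~4.20 there), in place of which Lemma~\ref{lem:vanishing} suffices.
\end{enumerate}
\end{Rem}

\begin{Rem}
It is asked in the introduction of \cite{Zou25} whether stratification alone implies the conclusion of Theorem~\ref{thm:main}. It does not, so some further input such as Lemma~\ref{lem:fg} is unavoidable. Efimov \cite[Remark~6.14]{Efi24} observed that over a non-noetherian ring a non-convex subset $\{0,\frakm\}$ can support a compactly generated ideal. We close by checking that this happens in a stratified category.
\end{Rem}

\begin{Exa}
Let $A$ be a valuation domain with fraction field $K$ and value group $\bbZ^2$, ordered lexicographically. Choose $x,y\in A$ of values $(0,1)$ and $(1,0)$. The primes of $A$ are $0\subsetneq\frakp\subsetneq\frakm=(x)$, and $A_\frakp=A[1/x]$ is a discrete valuation ring with uniformizer $y$. The Balmer spectrum of $\Der(A)^c$ is $\Spec(A)$ by \cite{Tho97}, and
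\[
g_0=K,\qquad g_\frakp=\Sigma^{-1}(K/A_\frakp),\qquad g_\frakm=\Sigma^{-1}(A_\frakp/A).
\]
Each $g_\frakq$ lies in the localizing subcategory generated by the residue field $k(\frakq)$. So if $\frakq\in\Supp(t)$, then $k(\frakq)\otimes t$ is a nonzero sum of shifts of $k(\frakq)$, and $g_\frakq$ lies in the localizing ideal generated by $t$. By the local-to-global principle, $\Der(A)$ is stratified.

Now take the non-convex subset $S=\{0,\frakm\}$. Every $t\in\Der(A)_S$ sits in a cofiber sequence $g_\frakm\otimes t\to t\to K\otimes t$. The element $y$ kills $A_\frakp/A$ and is invertible on $K$, so $\Hom^*(K,g_\frakm\otimes t)=0$. Hence $\Hom^*(K,t)\cong H(K\otimes t)$, and $K$ is compact in $\Der(A)_S$. So is the perfect complex $A/x$. An object $t\in\Der(A)_S$ that is right orthogonal to all shifts of both has $K\otimes t=0=g_\frakm\otimes t$ and thus vanishes. Therefore $\Der(A)_S$ is compactly generated.
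\end{Exa}

\end{document}
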